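\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hp}{\dot{\mathbb H}^{1}}
\newcommand{\Hm}{\dot{\mathbb H}^{-1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{ran}

\title{Minimax estimation of Wasserstein barycenters\\ from many small samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

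\begin{document}
\maketitle

\begin{abstract}
We estimate the exact Wasserstein barycenter of $m$ distributions on $[0,1]^d$, each observed through $n$ points. The densities are positive and $s$-H\"older, and the barycenter has a positive H\"older density. The best known bound on the squared $W_2$ error is the rate $n^{-(2+2s)/(d+2s)}$ for estimating one input, and it does not improve with $m$. We show that for $d\ge3$ the minimax rate is $(n\min\{m,n^s\})^{-(2+2s)/(d+2s)}$, up to constants when $m\le n^s$ and up to a power of $\log m$ otherwise. Thus the samples can be pooled as if they came from one distribution until $m$ reaches $n^s$, and then the gain saturates. When the inputs are themselves drawn from a population, the rate has one further term, of order $1/m$. For $d=2$ the results hold up to logarithms. The upper bounds rest on an estimator of the optimal transport map whose bias is polynomially smaller than the minimax error for that map.
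\end{abstract}

\section{Introduction}

Many data sets consist of a large number of units, such as patients or spatial point patterns, each of which is a distribution seen through a modest sample. The standard way to average such units is the Wasserstein barycenter \cite{AC}. For probability measures $\mu_1,\dots,\mu_m$ on $\Omega=[0,1]^d$ and positive weights $\omega_j$ summing to one, it is
\begin{equation}\label{eq:bary}
\bar\mu_m\in\operatorname*{argmin}_{\nu}\ \sum_{j=1}^m\omega_jW_2^2(\nu,\mu_j).
\end{equation}
We observe independent points $X_{j1},\dots,X_{jn}\sim\mu_j$ for each $j$. In the \emph{two-layer model}, the $\mu_j$ are also drawn independently from a law $\bP$, and the target is the minimizer $\mu^*$ of $\int W_2^2(\cdot,\mu)\,d\bP(\mu)$.

Suppose that the densities have smoothness $s$, and put
\[
\beta=\frac{1+s}{d+2s}.
\]
Under curvature assumptions, and for $d\ge3$, Li, Zhu and Chen \cite{LZC} proved that the barycenter of wavelet density estimates has squared $W_2$ error $O(n^{-2\beta})$ for $\bar\mu_m$ and $O(m^{-1}+n^{-2\beta})$ for $\mu^*$. The term $n^{-2\beta}$ is the minimax rate for a single $\mu_j$ \cite{NWB}. These bounds leave a basic question open: can the average be estimated more accurately than the distributions being averaged, and by how much? For a linear average, the errors of different units cancel. The barycenter is nonlinear, so noise in each unit turns into a bias that survives averaging, as in the incidental parameter problem of Neyman and Scott \cite{NS}.

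\subsection{Contributions}

We answer this question for every $s>0$ and $d\ge2$, for positive H\"older densities with a regular barycenter. For $d\ge3$, the minimax risk in the two-layer model is
\begin{equation}\label{eq:intro}
\frac1m\;+\;(mn)^{-\frac{2+2s}{d+2s}}\;+\;n^{-\frac{2(1+s)^2}{d+2s}},
\end{equation}
up to a logarithmic factor in the last term (Theorem~\ref{thm:two}). For fixed inputs with equal weights, it is the same expression without the first term (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

The second term is the rate for estimating one density from all $mn$ points. The third term has the following informal meaning. A sample of size $n$ determines the deformation of its unit only up to displacements of order $n^{-\beta}$. Features of the barycenter at finer scales cannot be aligned across units, and such features have size $(n^{-\beta})^{1+s}$ in $W_2$.

One consequence concerns the sample size per unit needed for the parametric rate $1/m$. The bound of \cite{LZC} requires $n\gtrsim m^{(d+2s)/(2+2s)}$, which is always larger than $m$. We show that the correct threshold is $n=m^{\vartheta+o(1)}$, where
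\begin{equation}\label{eq:threshold}
\vartheta=\max\Bigl\{\frac{d-2}{2+2s},\ \frac{d+2s}{2(1+s)^2}\Bigr\}.
\end{equation}
This exponent tends to zero as $s\to\infty$. For $d=3$ and $s=2$, the requirement falls from $m^{7/6}$ to $m^{7/18}$, and the part of the bound that does not decrease with $m$ falls from $n^{-6/7}$ to $n^{-18/7}$.

The main tool is an estimator of the optimal transport map with bias of order $n^{-\beta(1+s)}$ and controlled variance (Theorem~\ref{thm:map}). For comparison, the minimax error for the map is of order $n^{-\beta}$ \cite{HR,MBNW}. The construction relies on bounds for the higher derivatives of the map with respect to its target density (Proposition~\ref{prop:der}).

\subsection{Related work}

The closest work is \cite{LZC}, from which we take the two sampling models. Carlier, Delalande and M\'erigot \cite{CDM} obtained slower rates under much weaker assumptions. When the $\mu_j$ are fully observed, Le Gouic, Paris, Rigollet and Stromme \cite{LPRS} proved the rate $1/m$, provided the smoothness and strong convexity constants of the potentials differ by less than one. The two-layer model was studied on the line in \cite{PZ,BGKL}, and consistency in higher dimensions was shown in \cite{ZP}. The first two terms of \eqref{eq:intro} parallel the rate of Cai and Yuan \cite{CY} for the mean of discretely sampled curves, a linear problem in which the third term does not occur. It is known from the shifted curves model \cite{BG} that random deformations can act as a convolution.

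Several of our techniques have earlier sources. Taylor expansion around a pilot, with independent subsamples in the arguments of each derivative, is used by Koltchinskii and Li \cite{KL}. Discarding products of high frequencies goes back to Kerkyacharian and Picard \cite{KP} and to Robins, Li, Tchetgen and van der Vaart \cite{RLTV}. The first-order linearization of the Monge--Amp\`ere equation was used for inference in \cite{MBNWclt}. Sobolev gradients for barycenters appear in \cite{KZZC,LZC}, where they act on the dual variables; we use them on the primal variable. The lower bound uses moment matching \cite{LNS}, which was applied to populations of binomial parameters in \cite{TKV}.

\subsection{Notations}

We fix $d\ge2$, $s>0$, $B>1$ and $0<\tau<\min\{s,1\}$. Constants, including those hidden in $\lesssim$ and $\asymp$, depend only on these four parameters unless stated otherwise. They never depend on $m$, $n$ or the weights. Measures are identified with their densities, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The space $C^a$ consists of functions whose derivatives of order $\lceil a\rceil-1$ are H\"older with exponent $a-\lceil a\rceil+1$, normed so that $\|1\|_{C^a}=1$. We set
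\[
\cF_a(B)=\Bigl\{f:\ \int_\Omega f=1,\ \ f\ge 1/B,\ \ \|f\|_{C^a(\Omega)}\le B\Bigr\}.
\]
The space $\Hp$ consists of mean-zero functions with norm $\|\nabla v\|_2$, and $\Hm$ is its dual. For $v\in\Hp$, $\Delta v\in\Hm$ is the functional $\zeta\mapsto-\int_\Omega\langle\nabla v,\nabla\zeta\rangle$. Hence $\|\Delta v\|_{\Hm}=\|v\|_{\Hp}$ and $\langle\Delta v,g\rangle_{\Hm}=-\int vg$. For an invertible matrix, $\adj A=(\det A)A^{-1}$. A vector field on $\Omega$ is \emph{tangent} if its normal component vanishes on every face. Finally, put $K=\lfloor s\rfloor+2$ and, for $M\ge1$,
\[
r(M,n)=\bigl(n\min\{M,n^s\}\bigr)^{-2\beta},\qquad
\bar r(M,n)=\begin{cases}r(M,n),&d\ge3,\\ r(M,n)\log^{2K+2}(en),&d=2.\end{cases}
\]

\subsection{Organization}

Section~\ref{sec:method} constructs the estimator and states the analytic estimates behind it. Section~\ref{sec:main} proves upper and lower bounds for fixed inputs, and Section~\ref{sec:two} treats the two-layer model. Appendix~\ref{app:proofs} proves the statements of Section~\ref{sec:method}. Appendix~\ref{app:tech} contains auxiliary lemmas.

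\section{Debiased Sobolev gradient approach}\label{sec:method}

We write the barycenter as the zero of an average of transport potentials. We then estimate each potential with small bias, and locate the zero by projected gradient descent.

\subsection{First-order formulation of the barycenter problem}

Fix $B'\ge B$ so large that the convex set $\cG=\cF_\tau(B')$ contains every function of integral one within $C^\tau$-distance $1/(2B)$ of $\cF_s(B)$. Let $\cX$ be the Banach space of mean-zero $v\in C^{2+\tau/2}(\Omega)$ such that $\nabla v$ is tangent. We write the optimal transport map from $\nu$ to $\mu$ as
\[
T=\id+\nabla u[\nu,\mu],\qquad \int_\Omega u[\nu,\mu]=0 .
\]
The next two lemmas are versions of known facts.

\begin{lemma}[Regularity of potentials]\label{lem:reg}
There is $\alpha>0$ such that, for all $\nu,\mu\in\cG$, we have $u[\nu,\mu]\in\cX$ with norm at most $1/\alpha$, and $T$ is a diffeomorphism of $\Omega$ with $\alpha I\preceq DT\preceq\alpha^{-1}I$.
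\end{lemma}

\begin{lemma}[Characterization of the barycenter]\label{lem:char}
Let $\bP$ be a law on $\cG$ and let $\nu\in\cG$. Then $\nu$ minimizes $\int W_2^2(\cdot,\mu)\,d\bP(\mu)$ over all probability measures on $\Omega$ if and only if $\int u[\nu,\mu]\,d\bP(\mu)=0$. In that case it is the only minimizer.
\end{lemma}

\subsection{Debiased barycenter estimation}\label{sec:est}

Let $R=K+4$. Take a boundary-corrected, tensor-product, orthonormal wavelet basis of $L^2(\Omega)$ with $R$ continuous derivatives and at least $R$ vanishing moments \cite{CDV}. Let $Q_1$ be the projection onto the coarsest scaling space, which contains the constants. Let $Q_2,Q_4,Q_8,\dots$ be the projections onto the successive detail spaces, so that $Q_\kappa$ has spatial scale of order $1/\kappa$. Sums over $\kappa$ run over powers of two, and $P_\lambda=\sum_{\kappa\le\lambda}Q_\kappa$. These operators also act on measures.

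For mean-zero functions $g_1,\dots,g_k$, write
\[
D^ku[\nu,\rho](g_1,\dots,g_k)=\partial_{t_1}\cdots\partial_{t_k}\,u\Bigl[\nu,\rho+\sum_it_ig_i\Bigr]\Big|_{t=0}.
\]
Proposition~\ref{prop:der} shows that the derivatives we use exist. They are obtained by solving linear Neumann problems, all with the same operator.

We first estimate $u[\nu,\mu]$ for a given $\nu\in\cF_\tau(B)$ from $n$ points drawn from $\mu$. The estimator has a parameter $M\ge1$, which stands for the number of such estimates that will later be averaged. Let $H$ be the largest power of two with $H^{d+2s}\le n$. Let $J\ge0$ be the largest integer with
\begin{equation}\label{eq:J}
2^J\le\min\{M^{1/(d+2s)},H^s\}.
\end{equation}
Put $\Pi_0=P_H$ and $\Pi_l=Q_{2^lH}$ for $l\ge1$. Form $K+1$ disjoint subsamples of size $n'=\lfloor n/(K+1)\rfloor$, with empirical measures $\hat\mu^0,\dots,\hat\mu^K$. Define a pilot and residuals by
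\[
\tilde\mu=P_H\hat\mu^0,\qquad \hat\delta^i_l=\Pi_l(\hat\mu^i-\tilde\mu).
\]
If $n$ is below a constant $n_0$, or if $\tilde\mu\notin\cG$, set $\hat u=0$. Otherwise set
\begin{equation}\label{eq:uhat}
\hat u=u[\nu,\tilde\mu]+\sum_{k=1}^K\frac1{k!}\sum_{\substack{l_1,\dots,l_k\ge0\\ l_1+\dots+l_k\le J}}D^ku[\nu,\tilde\mu]\bigl(\hat\delta^1_{l_1},\dots,\hat\delta^k_{l_k}\bigr).
\end{equation}
The finest scale $1/(2^JH)$ may be far smaller than the spacing $n^{-1/d}$ of the sample. At that scale a density estimate is mostly noise, so it cannot be inserted into $u[\nu,\cdot]$ directly.

\begin{algo}[Debiased barycenter estimation]\label{alg}
Let $\eta$ and $C_0$ be the constants fixed in the proof of Theorem~\ref{thm:upper}.
\begin{enumerate}
\item Set $M=1/\sum_j\omega_j^2$, $\nu_0\equiv1$ and $t_*=\lceil C_0\log n\rceil$.
\item For $t=1,\dots,t_*$, take $n_t=\lfloor n/(2(t_*-t+1)^2)\rfloor$ unused points from each sample. Use them to compute the estimate $\hat u_{t,j}$ of $u[\nu_{t-1},\mu_j]$ given by \eqref{eq:uhat}, and put
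\[
\nu_t=\operatorname{Proj}\Bigl(\nu_{t-1}-\eta\sum_j\omega_j\Delta\hat u_{t,j}\Bigr).
\]
Here $\operatorname{Proj}$ is the $\Hm$-projection onto the compact convex set $\cF_\tau(B)$.
\item Return $\hat\nu=\nu_{t_*}$.
\end{enumerate}
\end{algo}

\noindent Since $\sum_i1/(2i^2)<1$, the algorithm uses at most $n$ points from each sample.

\subsection{Sobolev geometry and higher derivatives}

The following stability estimates, of the kind used in \cite{HR,MBNW}, make the noiseless iteration a contraction.

\begin{lemma}[Strong monotonicity and Lipschitz continuity]\label{lem:stab}
There are constants $0<c_*<C_*$ such that, for $\nu,\nu',\mu,\mu'\in\cG$,
\begin{align}
\bigl\langle\Delta u[\nu,\mu]-\Delta u[\nu',\mu],\,\nu-\nu'\bigr\rangle_{\Hm}&\ge c_*\|\nu-\nu'\|_{\Hm}^2,\label{eq:mono}\\
\|u[\nu,\mu]-u[\nu',\mu']\|_{\Hp}&\le C_*\bigl(\|\nu-\nu'\|_{\Hm}+\|\mu-\mu'\|_{\Hm}\bigr).\label{eq:lip}
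\end{align}
\end{lemma}

Our main analytic estimate says that each derivative after the first costs one spatial derivative of the target. No additional smoothness of the source is needed. From now on $p=2K+2$.

\begin{proposition}[Higher derivatives of the potential]\label{prop:der}
Let $\nu,\rho\in\cG$ with $\rho\in C^R$. If $E\subset C^R$ is a finite-dimensional space of mean-zero functions, then $g\mapsto u[\nu,\rho+g]\in\cX$ is $K+1$ times continuously differentiable near $0\in E$.

Let $1\le k\le K+1$, and let $1=w_0\le w_1\le\dots\le w_k$ satisfy $w_aw_b\le w_{a+b}$ for $a+b\le k$. Suppose that $g_i=\dv G_i$ for tangent fields $G_i\in C^R$, and that
\[
\|D^r\rho\|_\infty\le Aw_r,\qquad\|D^rG_i\|_p\le z_iw_r\qquad(0\le r\le k,\ 1\le i\le k).
\]
Then, with a constant that also depends on $A$,
\[
\|D^ku[\nu,\rho](g_1,\dots,g_k)\|_{\Hp}\lesssim w_{k-1}\,z_1\cdots z_k .
\]
\end{proposition}

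Define $\tn g=\sum_\kappa\kappa^{-1}\|Q_\kappa g\|_p$. Let $\rho\in\cG\cap\ran P_\lambda$, and let $g_1,\dots,g_k\in\ran P_\lambda$ have mean zero. Lemma~\ref{lem:wav} and Proposition~\ref{prop:der} with $w_r=\lambda^r$ give
\begin{equation}\label{eq:multi}
\|D^ku[\nu,\rho](g_1,\dots,g_k)\|_{\Hp}\lesssim\lambda^{k-1}\prod_{i=1}^k\tn{g_i}.
\end{equation}

\section{Sample complexity analysis}\label{sec:main}

In this section the inputs $\mu_1,\dots,\mu_m$ are fixed, and both $m$ and $n$ are arbitrary.

\subsection{Assumptions}

\begin{assumption}\label{as:1}
Each $\mu_j$ belongs to $\cF_s(B)$.
\end{assumption}

\begin{assumption}\label{as:2}
The barycenter $\bar\mu_m$ belongs to $\cF_\tau(B)$.
\end{assumption}

Assumption~\ref{as:1} is the H\"older counterpart of the Sobolev condition in \cite{LZC}, and is more restrictive. The exponent $\tau$ in Assumption~\ref{as:2} may be arbitrarily small. By Lemma~\ref{lem:reg}, the two assumptions imply the strong convexity condition of \cite[Assumption~3]{LZC}. Assumption~\ref{as:2} asks less of the barycenter than the criterion given there for that condition, namely a positive $C^{1+\tau}$ density.

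The basic example is the deformation model $\mu_j=(\nabla\varphi_j)\sharp\mu_0$. Here $\mu_0$ is a positive $C^s$ density, the $\varphi_j$ are uniformly strongly convex and bounded in $C^{2+s}$, each $\nabla\varphi_j$ maps $\Omega$ onto itself, and $\sum_j\omega_j\nabla\varphi_j=\id$. Then $\bar\mu_m=\mu_0$ by Lemma~\ref{lem:char}, and both assumptions hold for a suitable $B$. The deformations need not be small.

\subsection{Main results}

The first result quantifies how \eqref{eq:uhat} trades bias for variance. Recall that the $\Hp$-distance between two potentials is the $L^2$-distance between their transport maps.

\begin{theorem}[Low-bias estimation of transport maps]\label{thm:map}
For all $\nu\in\cF_\tau(B)$, $\mu\in\cF_s(B)$, $M\ge1$ and $n\ge1$,
\[
\bigl\|\E\hat u-u[\nu,\mu]\bigr\|_{\Hp}^2\lesssim\bar r(M,n),\qquad
\E\bigl\|\hat u-u[\nu,\mu]\bigr\|_{\Hp}^2\lesssim M\,\bar r(M,n).
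\]
\end{theorem}

\begin{theorem}[Pooled rate of barycenter estimation]\label{thm:upper}
Let $M=1/\sum_j\omega_j^2$. Under Assumption~\ref{as:1}, the output of Algorithm~\ref{alg} satisfies, for every $\nu^*\in\cF_\tau(B)$,
\begin{equation}\label{eq:oracle}
\E W_2^2(\hat\nu,\nu^*)\lesssim\bar r(M,n)+\Bigl\|\sum_j\omega_ju[\nu^*,\mu_j]\Bigr\|_{\Hp}^2 .
\end{equation}
If Assumption~\ref{as:2} also holds, then $\E W_2^2(\hat\nu,\bar\mu_m)\lesssim\bar r(M,n)$.
\end{theorem}

For equal weights, $M=m$ and $r(m,n)\asymp(mn)^{-2\beta}+n^{-2\beta(1+s)}$. Both terms are necessary. Put $L=\min\{n,\log(emn)\}$ and
\[
\underline r(m,n)=(mn)^{-2\beta}+n^{-2\beta(1+s)}L^{-2(1-\beta)(1+s)} .
\]

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $\omega_j=1/m$. For all $m,n\ge1$,
\[
\inf_{\check\nu}\ \sup\ \E W_2^2(\check\nu,\bar\mu_m)\gtrsim\underline r(m,n).
\]
The infimum is over all estimators, and the supremum is over all inputs satisfying Assumptions~\ref{as:1} and~\ref{as:2}.
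\end{theorem}

\begin{remark}[Sharpness]
For $d\ge3$, the two bounds agree up to constants when $m\le n^s$. When $m>n^s$, they differ by at most a power of $\log(em)$. We do not determine the exact logarithmic factor in that range, or for $d=2$. The barycenters used in the lower bound belong to $\cF_s(B)$, and the Jacobians of their transport maps can be taken arbitrarily close to $I$. Hence the exponents do not improve if the barycenter is assumed as smooth as the inputs, or if the deformations are assumed close to the identity.
\end{remark}

\begin{remark}[Scope]
The tuning of Algorithm~\ref{alg} depends on $s$, $\tau$ and $B$. Our guarantees are statistical: we assume that the transport problems, linear equations and projections are solved exactly.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
By Lemma~\ref{lem:reg} we may assume $n\ge n_0$, with $n_0$ large. Write $u=u[\nu,\mu]$ and
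\[
\varepsilon=H^{-1-s},\qquad\Lambda=2^JH,\qquad\delta_l=\Pi_l(\mu-\tilde\mu).
\]
By \eqref{eq:J},
\begin{equation}\label{eq:scales}
\varepsilon\Lambda\le1,\qquad\Lambda^{-2-2s}\asymp r(M,n),\qquad\varepsilon\,2^{J(d/2-1)}\le\sqrt M\,\Lambda^{-1-s}.
\end{equation}
Let $\E_0$ denote expectation conditional on $\hat\mu^0$. Under $\E_0$, residuals with different upper indices are independent, and $\E_0\hat\delta^i_l=\delta_l$. Put $b_n=1$ if $d\ge3$ and $b_n=\log n$ if $d=2$.

\emph{Step 1: the pilot.} For $\kappa\le H$ we have $\kappa^d\le n$. Rosenthal's inequality, applied pointwise, and Lemma~\ref{lem:wav}(iii) give, for each fixed $q\ge2$,
\[
\bigl(\E\|Q_\kappa\delta_0\|_q^q\bigr)^{1/q}\lesssim(\kappa^d/n)^{1/2}.
\]
Also $\sum_{\kappa\le H}\kappa^{-1}(\kappa^d/n)^{1/2}\lesssim b_n\varepsilon$. Therefore $Z=b_n+\tn{\delta_0}/\varepsilon$ satisfies $\E Z^q\lesssim b_n^q$. For $l\ge1$ we have $\delta_l=\Pi_l\mu$, so Lemma~\ref{lem:wav}(i) yields
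\begin{equation}\label{eq:signal}
\tn{\delta_l}\lesssim Z\varepsilon\,2^{-l(1+s)}\qquad(l\ge0).
\end{equation}
By Lemma~\ref{lem:wav}(i)--(ii), $\|P_\lambda\mu-\mu\|_{C^\tau}\lesssim\lambda^{\tau-s}$ and $\|\delta_0\|_{C^\tau}\lesssim H^{\tau+d/q}\|\delta_0\|_q$. Thus $P_\Lambda\mu\in\cG$. Since $\E\|\delta_0\|_q^q\lesssim H^{-sq}$, Markov's inequality with $q$ large gives
\begin{equation}\label{eq:bad}
\Pr(\tilde\mu\notin\cG)\lesssim H^{d-q(s-\tau)}\le H^{-2(1+s)^2}\le\Lambda^{-2-2s}.
\end{equation}
In Steps 2--4 we work on the event $\{\tilde\mu\in\cG\}$. By \eqref{eq:lip} and Lemma~\ref{lem:wav}(i), (iv),
\begin{equation}\label{eq:trunc}
\|u[\nu,P_\Lambda\mu]-u\|_{\Hp}\lesssim\Lambda^{-1-s},\qquad\|u[\nu,\tilde\mu]-u\|_{\Hp}\lesssim Z\varepsilon .
\end{equation}

\emph{Step 2: the Taylor remainder.} Let $\delta=\sum_{l=0}^J\delta_l=P_\Lambda\mu-\tilde\mu$. The densities $\rho_t=\tilde\mu+t\delta$, $0\le t\le1$, lie in $\cG$. Define
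\[
w_r=\max\bigl\{(H\log n)^r,\ \varepsilon^{-1}\Lambda^{r-1-s}\bigr\}.
\]
This sequence is increasing and log-convex with $w_0=1$, so $w_aw_b\le w_{a+b}$. Lemma~\ref{lem:wav} gives $\delta=\dv G$ for a tangent field $G$, and for $r\le K+1$,
\[
\|D^r\rho_t\|_\infty\lesssim H^r+\sum_{H<\kappa\le\Lambda}\kappa^{r-s}\lesssim w_r,\qquad
\|D^rG\|_p\lesssim Z\varepsilon H^r+\sum_{H<\kappa\le\Lambda}\kappa^{r-1-s}\lesssim Z\varepsilon w_r .
\]
Indeed, each sum is dominated by an endpoint unless its exponent is zero. In that case $r\ge1$, and the sum is $O(\log n)$, which the logarithm in $w_r$ absorbs. The first bound also uses $\varepsilon\Lambda\le1$. Proposition~\ref{prop:der} now gives
\begin{align*}
\|D^{K+1}u[\nu,\rho_t](\delta,\dots,\delta)\|_{\Hp}&\lesssim(Z\varepsilon)^{K+1}w_K\\
&\le Z^{K+1}\bigl\{\varepsilon(H^{-s}\log n)^K+(\varepsilon\Lambda)^K\Lambda^{-1-s}\bigr\}\lesssim Z^{K+1}\Lambda^{-1-s}.
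\end{align*}
The last step uses $K>1+s$ and $H^{-(1+s)^2}\le\Lambda^{-1-s}$. Write $A_k=D^ku[\nu,\tilde\mu]/k!$. Taylor's formula and \eqref{eq:trunc} give
\begin{equation}\label{eq:taylor}
\Bigl\|u-u[\nu,\tilde\mu]-\sum_{k=1}^K\sum_{\mathbf l\in\{0,\dots,J\}^k}A_k(\delta_{l_1},\dots,\delta_{l_k})\Bigr\|_{\Hp}\lesssim Z^{K+1}\Lambda^{-1-s}.
\end{equation}

\emph{Step 3: the discarded terms.} Put $|\mathbf l|=\sum_il_i$ and $l_*=\max_il_i$. We apply \eqref{eq:multi} with $\lambda=2^{l_*}H$, for which $\lambda\varepsilon\le2^{-(J-l_*)}$. By \eqref{eq:signal},
\[
\|A_k(\delta_{l_1},\dots,\delta_{l_k})\|_{\Hp}\lesssim Z^k\varepsilon\,2^{-(k-1)(J-l_*)}\,2^{-(1+s)|\mathbf l|}.
\]
The terms of \eqref{eq:taylor} missing from $\E_0\hat u$ have $|\mathbf l|>J$, and hence $k\ge2$. At most $k(a+b+1)^{k-1}$ indices satisfy $l_*=J-a$ and $|\mathbf l|=J+b$. Summing over $a\ge0$ and $b\ge1$ bounds their total by a constant times $Z^K\varepsilon2^{-(1+s)J}=Z^K\Lambda^{-1-s}$. Consequently,
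\begin{equation}\label{eq:bias}
\|\E_0\hat u-u\|_{\Hp}\lesssim Z^{K+1}\Lambda^{-1-s}.
\end{equation}

\emph{Step 4: the retained terms.} The residual $\hat\delta_l^i$ takes values in the space $E_l$ of mean-zero elements of $\ran\Pi_l$. Because $\mu\le B$, its conditional covariance with respect to the $L^2$ inner product is at most $(B/n')I$. Let $\xi^i_l$ be independent centered Gaussian vectors in $E_l$ with covariance $(B/n')I$. By Lemma~\ref{lem:wav}(iii), $Q_\kappa\xi_l^i(x)$ has variance $O(\kappa^d/n)$, so $\E\|Q_\kappa\xi^i_l\|_p^2\lesssim\kappa^d/n$. With \eqref{eq:signal}, this gives
\[
\bigl(\E_0\tn{\delta_l+\xi_l^i}^2\bigr)^{1/2}\lesssim Z\varepsilon\,2^{l(d/2-1)}.
\]
If $\mathsf L$ is a linear map into a Hilbert space, then $\E\|\mathsf LY\|^2=\|\mathsf L\E Y\|^2+\operatorname{tr}(\mathsf L\operatorname{Cov}(Y)\mathsf L^*)$ is monotone in $\operatorname{Cov}(Y)$. We may therefore replace the independent arguments $\hat\delta^i_{l_i}$ by $\delta_{l_i}+\xi^i_{l_i}$, one at a time, without decreasing the second moment of $A_k$. Then \eqref{eq:multi} gives
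\[
\bigl(\E_0\|A_k(\hat\delta^1_{l_1},\dots,\hat\delta^k_{l_k})\|_{\Hp}^2\bigr)^{1/2}\lesssim Z^k\varepsilon\,2^{-(k-1)(J-l_*)}\,2^{(d/2-1)|\mathbf l|}.
\]
We sum over $|\mathbf l|\le J$. For $k=1$ the sum is $O(b_nZ\varepsilon2^{J(d/2-1)})$. For $k\ge2$, at most $k(a+1)^{k-1}$ of these indices have $l_*=J-a$, so the sum is $O(Z^k\varepsilon2^{J(d/2-1)})$. By Minkowski's inequality, \eqref{eq:trunc} and \eqref{eq:scales},
\begin{equation}\label{eq:var}
\bigl(\E_0\|\hat u-u\|_{\Hp}^2\bigr)^{1/2}\lesssim Z^K\sqrt M\,\Lambda^{-1-s}.
\end{equation}

On $\{\tilde\mu\notin\cG\}$ we have $\|\hat u-u\|_{\Hp}\lesssim1$. Taking expectations in \eqref{eq:bias} and in the square of \eqref{eq:var}, and using \eqref{eq:bad}, proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $2\beta\le1$, we have $\bar r(M,n)\ge n^{-1-s}$. In particular we may assume that $n$ is large. Let $\Gamma(\nu)=\sum_j\omega_j\Delta u[\nu,\mu_j]$ and $\eta=c_*/C_*^2$. Expanding the square and using Lemma~\ref{lem:stab} shows that $\nu\mapsto\nu-\eta\Gamma(\nu)$ is Lipschitz on $\cF_\tau(B)$ in the $\Hm$-norm, with constant $\gamma=(1-c_*^2/C_*^2)^{1/2}<1$. Choose $C_0$ so that $\gamma^{2t_*}\le n^{-1-s}$.

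The projection is nonexpansive and fixes $\nu^*$. Therefore
\[
\|\nu_t-\nu^*\|_{\Hm}\le\gamma\|\nu_{t-1}-\nu^*\|_{\Hm}+\eta\|\Gamma(\nu^*)\|_{\Hm}+\eta\|e_t\|_{\Hp},
\]
where $e_t=\sum_j\omega_j(\hat u_{t,j}-u[\nu_{t-1},\mu_j])$. Given the earlier steps, $\nu_{t-1}$ is a fixed element of $\cF_\tau(B)$, and the summands of $e_t$ are independent. Theorem~\ref{thm:map} gives
\[
\E\|e_t\|_{\Hp}^2\lesssim\Bigl(1+M\sum_j\omega_j^2\Bigr)\bar r(M,n_t)=2\bar r(M,n_t).
\]
With $i=t_*-t+1$ we have $n_t\ge n/(4i^2)$, and so $\bar r(M,n_t)\le(2i)^{2+2s}\bar r(M,n)$. Iterating the recursion and applying Minkowski's inequality,
\[
\bigl(\E\|\hat\nu-\nu^*\|_{\Hm}^2\bigr)^{1/2}\lesssim\gamma^{t_*}+\|\Gamma(\nu^*)\|_{\Hm}+\bar r(M,n)^{1/2}\sum_{i\ge1}\gamma^{i-1}i^{1+s}.
\]
Lemma~\ref{lem:equiv} turns this into \eqref{eq:oracle}. Under Assumption~\ref{as:2}, take $\nu^*=\bar\mu_m$. The last term of \eqref{eq:oracle} then vanishes by Lemma~\ref{lem:char}.
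\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use densities whose barycenters are explicit. Divide $\Omega$ into $h^{-d}$ cubes of side $h$, with centers $x_c$, and let $y_c(x)=(2|x-x_c|/h)^d$. A \emph{profile} is a smooth function $F$ on $[0,1]$ with $F'>0$ and $F=\id$ outside $[1/8,7/8]$. Its \emph{radial quantile} is $q_F=(F^{-1})^{1/d}$. A family of profiles $(F_c)$ defines the probability density equal to $F_c'(y_c(x))$ on each ball $\{y_c\le1\}$, and to one elsewhere. Lemma~\ref{lem:radial} shows that $W_2^2$ is additive over cubes for such densities, and that their barycenters are found by averaging radial quantiles. It also shows that both assumptions hold when all profiles satisfy
\begin{equation}\label{eq:adm}
\|F-\id\|_{C^{1+s}}\le c_0h^s .
\end{equation}
Fix a smooth function $0\le\zeta\le1$, supported in $(1/8,7/8)$ and equal to one on $[1/4,3/4]$. Below, $c_1>0$ is a small constant, and the constants in $O(\cdot)$ do not depend on it.

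\emph{Step 1: the pooled term.} This step is the usual argument for density estimation \cite{NWB}. Take $1/h=\lceil(mn)^{1/(d+2s)}\rceil$. For $\epsilon\in\{0,1\}^{h^{-d}}$, let $f_\epsilon$ have profiles $\id+\epsilon_cc_1h^s\zeta$, and let every input equal $f_\epsilon$. The data are then $mn$ independent points from $\bar\mu_m=f_\epsilon$. By Lemma~\ref{lem:radial}(i), $W_2^2(f_\epsilon,f_{\epsilon'})$ is of order $h^{d+2+2s}$ times the Hamming distance. Neighboring densities have $\chi^2$-divergence $O(h^{d+2s})=O(1/(mn))$. Assouad's lemma \cite[Chapter~2]{Tsy} gives the lower bound $h^{2+2s}\asymp(mn)^{-2\beta}$.

\emph{Step 2: two families of inputs.} Now take
\[
N=\min\bigl\{n+1,\lceil\log(2^{d+2}mn)\rceil\bigr\},\qquad 1/h=\bigl\lceil(n/N)^{1/(d+2s)}\bigr\rceil .
\]
Then $N\asymp L$, $h\asymp(N/n)^{1/(d+2s)}$, $nh^{d+2s}\le N$ and $h^{-d}\le2^dn$. Put $\ell=c_1h^s/N$ and $\theta=c_1h^s\ell^{1+s}$, and define
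\begin{equation}\label{eq:Fa}
F_a(y)=y+\zeta(y)\bigl(a+\theta\sin(\pi y/\ell)\bigr),\qquad0\le a\le N\ell .
\end{equation}
These profiles satisfy \eqref{eq:adm} when $c_1$ is small. Let $f_{\mathbf a}$ be the density with profiles $(F_{a_c})$. Call it \emph{even} if every $a_c/\ell$ is an even integer, and \emph{odd} if every $a_c/\ell$ is an odd integer.

\emph{Step 3: the barycenters are separated.} Let $a=i\ell$ with $i$ an integer, let $v\in[1/3,2/3]$, and put $y=F_a^{-1}(v)$. Then $\zeta(y)=1$, so $y=v-a-\theta\sin(\pi y/\ell)$. Since $|y-(v-a)|\le\theta\le c_1\ell$,
\[
y=v-a-(-1)^i\theta\sin(\pi v/\ell)+O(c_1\theta).
\]
Taking $d$-th roots and using $a\le c_1$,
\[
q_{F_a}(v)=(v-a)^{1/d}-(-1)^i\frac\theta d\,v^{1/d-1}\sin(\pi v/\ell)+O(c_1\theta).
\]
Let $q_{\rm o}$ be any convex combination of these quantiles with $i$ odd, and $q_{\rm e}$ any convex combination with $i$ even. On $[1/3,2/3]$,
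\[
q_{\rm o}(v)-q_{\rm e}(v)=\psi(v)+\frac{2\theta}d\,v^{1/d-1}\sin(\pi v/\ell)+O(c_1\theta).
\]
Here $\psi$ is a difference of two averages of the functions $(v-a)^{1/d}$, so its derivatives of order at most $K+1$ are $O(c_1h^s)$.

Integrate against $\chi(v)\sin(\pi v/\ell)$, where $\chi\ge0$ is a fixed nonzero smooth function supported in $(1/3,2/3)$. After $K+1\ge s+2$ integrations by parts, the contribution of $\psi$ is $O(c_1h^s\ell^{s+2})=O(c_1\theta)$. The second term contributes at least $c\theta$, where $c>0$ does not depend on $c_1$ once $c_1$ is small. Hence $\|q_{\rm o}-q_{\rm e}\|_{L^2(0,1)}\gtrsim\theta$ for small $c_1$. By Lemma~\ref{lem:radial}, any barycenter $\nu_{\rm e}$ of even densities and any barycenter $\nu_{\rm o}$ of odd densities, with arbitrary weights, satisfy
\begin{equation}\label{eq:sep}
W_2^2(\nu_{\rm e},\nu_{\rm o})\gtrsim h^2\theta^2\asymp\bigl(h^{1+s}/N\bigr)^{2+2s}\asymp n^{-2\beta(1+s)}L^{-2(1-\beta)(1+s)} .
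\end{equation}

\emph{Step 4: the samples are nearly indistinguishable.} Let $\pi_{\rm e}$ and $\pi_{\rm o}$ be the laws of $\ell Y$, where $Y\sim\mathrm{Bin}(N,1/2)$ is conditioned to be even and odd, respectively. Their moments of order $k<N$ agree, because $\sum_i(-1)^i\binom Nii^k=0$. Let $\bP_{\rm e}$ and $\bP_{\rm o}$ be the laws of $f_{\mathbf a}$ when the $a_c$ are independent with law $\pi_{\rm e}$ and $\pi_{\rm o}$, respectively.

We compare the mixtures $\int f^{\otimes n}\,d\bP_{\rm e}(f)$ and $\int f^{\otimes n}\,d\bP_{\rm o}(f)$ by changing the law of one coordinate $a_c$ at a time. Condition on the other coordinates, and let $f$ be the density with $a_c=0$. As \eqref{eq:Fa} is affine in $a$, we have $f_{\mathbf a}=f(1+a_cg)$, where $g=\zeta'(y_c)/f$ on the ball $\{y_c\le1\}$ and $g=0$ elsewhere. Note that $\int gf=0$ and $\int g^2f\le Ch^d$. The likelihood ratio of $n$ points with respect to $f^{\otimes n}$ is $\sum_{k=0}^na_c^kS_k$, where $S_k$ is the $k$-th elementary symmetric polynomial in $g(X_1),\dots,g(X_n)$. The $S_k$ are orthogonal in $L^2(f^{\otimes n})$, with squared norms $\binom nk(\int g^2f)^k$. Thus the total variation distance $\mathsf t$ caused by this one change satisfies
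\[
4\mathsf t^2\le\sum_{k=N}^n(N\ell)^{2k}\binom nk(Ch^d)^k\le\sum_{k=N}^n\Bigl(\frac{eCc_1^2\,nh^{d+2s}}k\Bigr)^k\le\sum_{k=N}^ne^{-2k}
\]
for small $c_1$. Hence $\mathsf t\le e^{-N}$, and $\mathsf t=0$ if $N=n+1$.

Draw $\mu_1,\dots,\mu_m$ independently, either all from $\bP_{\rm e}$ or all from $\bP_{\rm o}$. If $N=n+1$, the two laws of the data coincide. Otherwise, their total variation distance is at most $mh^{-d}e^{-N}\le1/4$. Any test between them therefore has error probabilities summing to at least $3/4$. An estimator defines a test by choosing the nearer of the two sets of barycenters. Its maximal risk is thus at least a constant times the right side of \eqref{eq:sep}.
\end{proof}

\section{Application: minimax rate in the two-layer sampling model}\label{sec:two}

Now let $\mu_1,\dots,\mu_m$ be independent draws from $\bP$, observed only through their samples. We run Algorithm~\ref{alg} with equal weights.

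\begin{assumption}\label{as:3}
The law $\bP$ is supported on $\cF_s(B)$, its barycenter $\mu^*$ belongs to $\cF_\tau(B)$, and $\int W_2^2(\mu^*,\mu)\,d\bP(\mu)\le\sigma^2$.
\end{assumption}

This is a condition on the population alone. In contrast with the two-layer theorem of \cite{LZC}, nothing is required of the random barycenter $\bar\mu_m$, and the gap between the upper and lower curvature bounds is not restricted.

\begin{theorem}[Two-layer minimax rate]\label{thm:two}
Under Assumption~\ref{as:3},
\[
\E W_2^2(\hat\nu,\mu^*)\lesssim\frac{\sigma^2}m+\bar r(m,n).
\]
Conversely, if $n^{-\beta}\le\sigma\le1$, then
\[
\inf_{\check\nu}\ \sup_{\bP}\ \E W_2^2(\check\nu,\mu^*)\gtrsim\frac{\sigma^2}m+\underline r(m,n),
\]
where the supremum is over all $\bP$ satisfying Assumption~\ref{as:3}. The constants do not depend on $\sigma$.
\end{theorem}

\begin{remark}
Take $\sigma=1$ and $d\ge3$, and let $\vartheta$ be as in \eqref{eq:threshold}. The minimax risk is of order $1/m$ when $n\ge m^\vartheta$. For any fixed $\epsilon>0$, it is polynomially larger than $1/m$ when $n\le m^{\vartheta-\epsilon}$ and $m\to\infty$. The construction with $N=n+1$ also shows that $\mu^*$ is not identifiable for fixed $n$. It gives two populations that generate the same law of the data for every $m$, and whose barycenters are at $W_2$-distance at least a constant times $n^{-1-s}$.
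\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply \eqref{eq:oracle} conditionally on the $\mu_j$, with $\nu^*=\mu^*$. The potentials $u[\mu^*,\mu_j]$ are independent, and they are centered by Lemma~\ref{lem:char}. Also $\|u[\mu^*,\mu_j]\|_{\Hp}^2\le BW_2^2(\mu^*,\mu_j)$. The last term of \eqref{eq:oracle} therefore has expectation at most $B\sigma^2/m$. This proves the upper bound.

For the lower bound we use the notation of the proof of Theorem~\ref{thm:lower}. Step 1, with $\bP$ the point mass at $f_\epsilon$, gives the term $(mn)^{-2\beta}$. Steps 2--4, applied to the two populations $\bP_{\rm e}$ and $\bP_{\rm o}$, give the other term of $\underline r(m,n)$, once we check their variances. We have $\|q_{F_a}-q_{F_{a'}}\|_\infty=O(|a-a'|)$. Under both $\pi_{\rm e}$ and $\pi_{\rm o}$, the mean of $(a-N\ell/2)^2$ is at most $N\ell^2/2$. Since $\mu^*$ is a minimizer, we may compare it with the density in which all $a_c=N\ell/2$. By Lemma~\ref{lem:radial}(i) and $2\beta\le1$, both variances are
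\[
O(h^2N\ell^2)=O(c_1^2h^{2+2s}/N)=O(c_1^2n^{-2\beta}).
\]
This is at most $\sigma^2$ for small $c_1$.

Finally, take $h=1$, and let $f_0$ and $f_1$ have profiles $\id$ and $\id+c_1\sigma\zeta$. Then $\sigma\lesssim W_2(f_0,f_1)\le\sigma$. Let $\bP_t$ give mass $1-t$ to $f_0$ and mass $t$ to $f_1$. By Lemma~\ref{lem:radial}, these laws satisfy Assumption~\ref{as:3}, and the barycenters of $\bP_t$ and $\bP_{t'}$ are at distance $|t-t'|\,W_2(f_0,f_1)$. The data are a randomization of $m$ independent Bernoulli$(t)$ variables. Le Cam's two-point method with $t=1/2$ and $t'=1/2+1/(4\sqrt m)$ gives the term $\sigma^2/m$.
\end{proof}

\appendix

\section{Deferred proofs}\label{app:proofs}

We extend functions on $\Omega$ to the torus $\mathbb T=\mathbb R^d/(2\mathbb Z)^d$ by even reflection in each coordinate. This identifies $C^{\tau/2}(\Omega)$ with the even functions in $C^{\tau/2}(\mathbb T)$. It identifies $\cX$ with the mean-zero even functions in $C^{2+\tau/2}(\mathbb T)$. Indeed, if $\partial_ev=0$ on a face normal to the direction $e$, then $\partial_{e'}\partial_ev=0$ on that face for $e'\ne e$. This use of reflection is standard; see \cite{Jha}.

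\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We use Caffarelli's regularity theorem in its periodic form (\cite{CE}; see also \cite[Section~2.2]{MBNW}). For densities on a flat torus that are bounded below and bounded in $C^\tau$, it states that the optimal map is $\id+\nabla u$, where $|x|^2/2+u$ is convex and $u$ is periodic and unique up to a constant. Moreover, once normalized, $u$ is bounded in $C^{2+\tau/2}$ in terms of those bounds.

Apply this to the reflected densities. By uniqueness, $u$ is even in each coordinate, so $u\in\cX$ after normalization. The equation $\det DT=\nu/\mu(T)$ and the upper bound on $DT$ give the lower bound on $DT$. Thus $T$ is a diffeomorphism of $\mathbb R^d$. Its $e$-th component is strictly increasing in $x_e$, and equals $x_e$ when $x_e\in\{0,1\}$. Hence $T^{-1}(\Omega)=\Omega$. The restriction of $T$ to $\Omega$ pushes $\nu$ to $\mu$ and is the gradient of a convex function, so it is optimal.
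\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
Let $T_\mu$ be the optimal map from $\nu$ to $\mu$, and $\bar T=\int T_\mu\,d\bP$. Then
\[
\int W_2^2(\bar T\sharp\nu,\mu)\,d\bP\le\int\|\bar T-T_\mu\|^2_{L^2(\nu)}\,d\bP=\int W_2^2(\nu,\mu)\,d\bP-\|\bar T-\id\|^2_{L^2(\nu)} .
\]
So $\bar T=\id$ if $\nu$ is a minimizer, which is the stated condition.

The converse is the variance inequality of \cite{CMRS}. Write $u=u[\nu,\mu]$ and $S=T_\mu^{-1}$. Strong convexity of $|x|^2/2+u$ gives, for $x,y\in\Omega$,
\[
u(x)-u(S(y))+\tfrac12|x-y|^2-\tfrac12|S(y)-y|^2\ge\tfrac\alpha2|x-S(y)|^2 .
\]
Integrating against an optimal coupling of an arbitrary $\nu'$ and $\mu$ yields
\[
\int u\,d(\nu'-\nu)+\tfrac12W_2^2(\nu',\mu)-\tfrac12W_2^2(\nu,\mu)\ge\tfrac\alpha2W_2^2(\nu',\nu).
\]
If $\int u[\nu,\mu]\,d\bP=0$, the first term disappears on integration in $\mu$. Hence $\nu$ is the unique minimizer.
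\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $T=\nabla\varphi$ and $T'=\nabla\varphi'$ be the optimal maps from $\nu$ and $\nu'$ to $\mu$, with inverses $S$ and $S'$. The left side of \eqref{eq:mono} equals
\begin{align*}
\int(\varphi-\varphi')\,d(\nu'-\nu)
&=\int\bigl[\varphi(S')-\varphi(S)-\langle y,S'-S\rangle\bigr]\,d\mu(y)\\
&\quad+\int\bigl[\varphi'(S)-\varphi'(S')-\langle y,S-S'\rangle\bigr]\,d\mu(y)\ \ge\ \alpha\|S-S'\|_{L^2(\mu)}^2 .
\end{align*}
Since $\|S-S'\|_{L^2(\mu)}\ge W_2(\nu,\nu')$, Lemma~\ref{lem:equiv} gives \eqref{eq:mono}.

The same left side is at most $\|T-T'\|_2\|\nu-\nu'\|_{\Hm}$. Moreover $T\circ S-T'\circ S=T'\circ S'-T'\circ S$, so $\|T-T'\|_{L^2(\nu)}\le\alpha^{-1}\|S-S'\|_{L^2(\mu)}$. Together these give
\[
\|T-T'\|_2+\|S-S'\|_2\lesssim\|\nu-\nu'\|_{\Hm}.
\]
The bound on $T-T'$ is Lipschitz dependence on the source. The bound on $S-S'$ is Lipschitz dependence on the target. This proves \eqref{eq:lip}.
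\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:der}]
\emph{Differentiability.} For $g\in E$ near zero and $v\in\cX$ near $u[\nu,\rho]$, put
\[
\Phi(g,v)=\bigl((\rho+g)\circ(\id+\nabla v)\bigr)\det(I+D^2v)-\nu .
\]
As in the proof of Lemma~\ref{lem:reg}, $\id+\nabla v$ is a diffeomorphism of $\Omega$. So $\Phi$ takes values in the mean-zero subspace of $C^{\tau/2}(\Omega)$. The functions $\rho$ and $g$ have at least $K+3$ continuous derivatives, and $C^{\tau/2}$ is a Banach algebra. Hence $\Phi$ is $K+1$ times continuously differentiable. Its derivative in $v$ at $(0,u[\nu,\rho])$ is the isomorphism of Lemma~\ref{lem:ell}(iii). The implicit function theorem gives a solution $v(g)$ of $\Phi(g,v)=0$ with the same differentiability. As $|x|^2/2+v(g)$ is convex, $v(g)=u[\nu,\rho+g]$.

\emph{Two equations.} By multilinearity we may assume that all $z_i=1$. Put $\rho^t=\rho+\sum_it_ig_i$, $u^t=u[\nu,\rho^t]$ and $T^t=\id+\nabla u^t$. For nonempty $I\subset\{1,\dots,k\}$, let $u_I=\partial_Iu^t$, where $\partial_I=\prod_{i\in I}\partial_{t_i}$. The first equation is
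\begin{equation}\label{eq:MA}
\rho^t(T^t)\det DT^t=\nu .
\end{equation}
For the second, let $S^t=(T^t)^{-1}$ and let $\zeta$ be smooth on $\Omega$. Differentiate $\int\zeta(S^t)\rho^t=\int\zeta\nu$ in $t_i$. Use $(\partial_{t_i}S^t)\circ T^t=-(DT^t)^{-1}\nabla u_{\{i\}}$, and integrate the term containing $\dv G_i$ by parts. There is no boundary term because $G_i$ is tangent. After the change of variables $y=T^t(x)$, we obtain
\begin{equation}\label{eq:flux}
\int_\Omega\bigl\langle\adj(DT^t)\bigl[\rho^t(T^t)\nabla u_{\{i\}}+G_i(T^t)\bigr],\nabla\zeta\bigr\rangle=0 .
\end{equation}

\emph{Degrees.} The $t$-derivatives of the left side of \eqref{eq:MA}, and of the vector field in \eqref{eq:flux}, are finite sums of products of entries of the following factors. We give each factor a degree:
\[
\begin{array}{c|ccccc}
\text{factor}&DT^t&(D^r\rho^t)(T^t)&(D^rG_i)(T^t)&\nabla u_I&D^2u_I\\\hline
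\text{degree}&0&r&r&|I|-1&|I|
\end{array}
\]
The degree of a product is the sum of the degrees of its factors. Both undifferentiated expressions have degree zero. Differentiation in a new variable $t_j$ raises the degree by exactly one. This is immediate for $DT^t$, $\nabla u_I$ and $D^2u_I$. For the other factors it follows from
\begin{align*}
\partial_{t_j}\bigl[(D^r\rho^t)(T^t)\bigr]&=(D^{r+1}\rho^t)(T^t)\nabla u_{\{j\}}+(D^r\dv G_j)(T^t),\\
\partial_{t_j}\bigl[(D^rG_i)(T^t)\bigr]&=(D^{r+1}G_i)(T^t)\nabla u_{\{j\}} .
\end{align*}
In each resulting product, every index used so far occurs exactly once, either in some $u_I$ or in some $G_i$.

\emph{Induction.} We show by induction on $|I|$ that, at $t=0$,
\begin{equation}\label{eq:ind}
\|\nabla u_I\|_{p/|I|}\lesssim w_{|I|-1},\qquad\|D^2u_I\|_{p/|I|}\lesssim w_{|I|}.
\end{equation}
Assume this for all nonempty proper subsets of $I$, and put $q=p/|I|\ge2$. By Lemma~\ref{lem:reg}, composition with $T=T^0$ is bounded on $L^p$. Consider a product of degree $r$ in which each index of $I$ occurs once, and in which $u_I$ itself does not occur. H\"older's inequality, the hypotheses and $w_aw_b\le w_{a+b}$ bound its $L^q$-norm by a constant times $w_r$.

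Let $a=\rho(T)\adj DT$ and choose $i\in I$. Applying $\partial_{I\setminus\{i\}}$ to \eqref{eq:flux} gives $\int\langle a\nabla u_I+Y,\nabla\zeta\rangle=0$, where $Y$ is a sum of such products of degree $|I|-1$. Lemma~\ref{lem:ell}(i) yields the first bound in \eqref{eq:ind}. Applying $\partial_I$ to \eqref{eq:MA} gives
\[
a:D^2u_I=-\det(DT)\,\langle(\nabla\rho)(T),\nabla u_I\rangle+Y',
\]
where $Y'$ is a sum of such products of degree $|I|$. By the first bound, the right side has $L^q$-norm at most a constant times $w_1w_{|I|-1}+w_{|I|}\le2w_{|I|}$. Lemma~\ref{lem:ell}(ii) yields the second bound. Taking $I=\{1,\dots,k\}$ in the first bound completes the proof.
\end{proof}

\section{Technical lemmas}\label{app:tech}

\begin{lemma}[{\cite[Theorem~5.34]{San}}]\label{lem:equiv}
If $\nu$ and $\nu'$ are probability densities on $\Omega$ with values in $[1/B',B']$, then
\[
(B')^{-1/2}\|\nu-\nu'\|_{\Hm}\le W_2(\nu,\nu')\le(B')^{1/2}\|\nu-\nu'\|_{\Hm}.
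\]
\end{lemma}

\begin{lemma}[Wavelet estimates]\label{lem:wav}
Let $2\le q\le\infty$ and $0\le r\le R$.
\begin{enumerate}
\item[(i)] $\|Q_\kappa f\|_\infty\lesssim\kappa^{-s}\|f\|_{C^s}$.
\item[(ii)] If $g\in\ran P_\kappa$, then $\|D^rg\|_\infty\lesssim\kappa^{r+d/q}\|g\|_q$ and $\|g\|_{C^\tau}\lesssim\kappa^{\tau+d/q}\|g\|_q$.
\item[(iii)] The kernel of $Q_\kappa$ satisfies $|Q_\kappa(x,y)|\lesssim\kappa^d$ and $\int Q_\kappa(x,y)^2\,dy\lesssim\kappa^d$.
\item[(iv)] If $g\in\ran Q_\kappa$ has mean zero, then $g=\dv G$ for a tangent field $G$ with $\|D^rG\|_q\lesssim\kappa^{r-1}\|g\|_q$. In particular, $\|g\|_{\Hm}\lesssim\kappa^{-1}\|g\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The basis functions $\psi$ of level $\kappa$ are supported in boxes of side $O(1/\kappa)$ with bounded overlap. They satisfy $\|D^r\psi\|_\infty\lesssim\kappa^{r+d/2}$ and $\|\sum c_\psi\psi\|_q\asymp\kappa^{d/2-d/q}\|c\|_{\ell^q}$. Parts (i)--(iii) are standard consequences of these facts and of the vanishing moments; see \cite{CDV} and \cite[Section~4.3]{GN}.

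For (iv), first let $\kappa\ge2$. Each $\psi$ has a one-dimensional factor of integral zero, say in the direction $e$. Let $G_\psi$ be the field whose $e$-th component is $\int_0^{x_e}\psi\,dx_e$ and whose other components vanish. It is tangent and supported in the same box as $\psi$, with $\dv G_\psi=\psi$ and $\|D^rG_\psi\|_\infty\lesssim\kappa^{r-1+d/2}$. For $g=\sum c_\psi\psi$, take $G=\sum c_\psi G_\psi$.

For $\kappa=1$, let $g^{(e)}$ be the average of $g$ over its first $e$ variables, so that $g^{(0)}=g$ and $g^{(d)}=0$. Take $G_e=\int_0^{x_e}(g^{(e-1)}-g^{(e)})\,dx_e$. The bounds hold because $\ran Q_1$ is finite-dimensional.
\end{proof}

\begin{lemma}[Elliptic estimates]\label{lem:ell}
Let $\nu,\rho\in\cG$ with $\rho\in C^R$. Put $T=\id+\nabla u[\nu,\rho]$ and $a=\rho(T)\adj DT$. Let $v\in\cX$ and $2\le q\le p$.
\begin{enumerate}
\item[(i)] If $\int_\Omega\langle a\nabla v+Y,\nabla\zeta\rangle=0$ for all smooth $\zeta$ on $\Omega$, then $\|\nabla v\|_q\lesssim\|Y\|_q$.
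\item[(ii)] $\|D^2v\|_q\lesssim\|a:D^2v\|_q+\|\nabla v\|_q$, where $a:D^2v=\operatorname{tr}(aD^2v)$.
\item[(iii)] The operator $\mathcal Lv=a:D^2v+\det(DT)\langle(\nabla\rho)(T),\nabla v\rangle$ is an isomorphism from $\cX$ onto the mean-zero subspace of $C^{\tau/2}(\Omega)$.
\end{enumerate}
The constants in (i) and (ii) do not depend on the derivatives of $\rho$.
\end{lemma}

\begin{proof}
Define $a$ on $\mathbb T$ using the reflections of $\rho$ and $u[\nu,\rho]$. By Lemma~\ref{lem:reg}, it is symmetric, uniformly elliptic and bounded in $C^{\tau/2}(\mathbb T)$, uniformly over $\nu,\rho\in\cG$.

In (i), reflect $Y$ as a vector field. Then $\dv(a\nabla v+Y)=0$ on $\mathbb T$. Testing with $v$ gives $\|\nabla v\|_2\lesssim\|Y\|_2$. The interior estimate for divergence-form equations with continuous coefficients \cite[Chapter~7]{GM} gives $\|\nabla v\|_q\lesssim\|Y\|_q+\|\nabla v\|_2$. This proves (i). Part (ii) is the interior estimate $\|D^2v\|_q\lesssim\|a:D^2v\|_q+\|v\|_q$ of \cite[Theorem~9.11]{GT}, applied on $\mathbb T$ and followed by Poincar\'e's inequality.

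For (iii), Schauder theory shows that $v\mapsto a:D^2v-v$ is an isomorphism from $C^{2+\tau/2}(\mathbb T)$ onto $C^{\tau/2}(\mathbb T)$. It commutes with the reflections, so it is also an isomorphism from $\cX\oplus\mathbb R$ onto $C^{\tau/2}(\Omega)$. The operator $\mathcal L$ is a compact perturbation of it, and hence is Fredholm of index zero on $\cX\oplus\mathbb R$. The rows of $\adj DT$ are divergence-free in the sense of distributions, so $\mathcal Lv=\dv(a\nabla v)$ on $\mathbb T$. The kernel of $\mathcal L$ therefore consists of the constants. Its range has codimension one and is contained in the mean-zero subspace, so it equals that subspace.
\end{proof}

\begin{lemma}[Piecewise radial densities]\label{lem:radial}
There is $c_0>0$ such that the following holds for every integer $1/h\ge1$. Consider the densities defined in the proof of Theorem~\ref{thm:lower} by families of profiles.
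\begin{enumerate}
\item[(i)] If $f$ and $\tilde f$ have profiles $(F_c)$ and $(\tilde F_c)$, and $v_d$ is the volume of a ball of radius $1/2$, then
\[
W_2^2(f,\tilde f)=\frac{v_d}4\,h^{d+2}\sum_c\|q_{F_c}-q_{\tilde F_c}\|^2_{L^2(0,1)} .
\]
\item[(ii)] Take finitely many such densities whose profiles satisfy \eqref{eq:adm}, with arbitrary weights. Their barycenter is the density whose radial quantile in each cube is the weighted average of theirs. These densities and their barycenter all belong to $\cF_s(B)\cap\cF_\tau(B)$. The optimal maps between them have Jacobians $I+O(c_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $f$, the ball with center $x_c$ and radius $\frac h2q_{F_c}(v)$ has mass $v_dh^dv$. Let $T$ move points along rays from $x_c$, from radius $\frac h2q_{F_c}(v)$ to radius $\frac h2q_{\tilde F_c}(v)$, and let $T=\id$ outside the balls. Then $T\sharp f=\tilde f$. The map is smooth, because it is the identity near the center and near the boundary of each ball. Its Jacobian is symmetric, with positive eigenvalues $q_{\tilde F_c}'/q_{F_c}'$ and $q_{\tilde F_c}/q_{F_c}$. So $T$ is the gradient of a convex function on $\Omega$, and is optimal. Computing its cost gives (i).

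For (ii), let $\bar q$ be the average of the radial quantiles in one cube. Then $\bar F=(\bar q^{\,d})^{-1}$ is a profile. If $c_0$ is small, \eqref{eq:adm} bounds $F^{-1}$ in $C^{1+s}$. The identity $F^{-1}-\id=-(F-\id)\circ F^{-1}$ then gives $\|F^{-1}-\id\|_{C^{1+s}}=O(c_0h^s)$. The functions $y^{1/d}$ and $y^d$ are smooth away from zero, and all perturbations are supported in $[1/8,7/8]$. Hence the same bound holds successively for $q_F-\id^{1/d}$, $\bar q-\id^{1/d}$, $\bar q^{\,d}-\id$ and $\bar F-\id$.

On the annulus $\{1/8\le y_c\le7/8\}$, the function $y_c$ is a fixed smooth function of $(x-x_c)/h$. Different annuli are at distance at least of order $h$. By scaling, a density $f$ with profiles $(F_c)$ satisfies
\[
\|f-1\|_{C^s(\Omega)}\lesssim h^{-s}\max_c\|F_c-\id\|_{C^{1+s}} .
\]
So the given densities, and the density $\bar f$ with profiles $(\bar F_c)$, are within $O(c_0)$ of $1$ in $C^s$. For small $c_0$ they lie in $\cF_s(B)\cap\cF_\tau(B)$. The eigenvalues computed above are $1+O(c_0)$. Finally, the optimal maps from $\bar f$ to the given densities average to the identity, by the definition of $\bar q$. Lemma~\ref{lem:char} identifies $\bar f$ as the barycenter.
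\end{proof}

\end{document}
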